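\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\T}{^{\top}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\diag}{diag}

\title{Optimal Testing for the Rank of a Covariance Operator\\ on Grids of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many principal components does a process have, if its $n$ replicates are recorded with noise at only $L$ points? Can one test answer this both when $L$ is fixed and when $L$ dwarfs $n$, and can that test be optimal? Chakraborty and Panaretos proposed a smoothing-free test whose theory requires a fixed grid, Gaussian data and a non-singular Hessian. We construct a test that needs none of the three. Its statistic is a coefficient of a characteristic polynomial. It is exactly unbiased under the null hypothesis, and involves no estimate of the signal or of the noise variances. We prove that a sign-flip bootstrap gives it asymptotically exact level with no relation between $n$ and $L$, under uniformly integrable second moments and with heteroskedasticity across both curves and nodes. A screened version controls the level uniformly over the composite null, singular points included. As the grid is refined, the test detects a further eigenvalue of order $(nL)^{-1/2}$. For Gaussian noise it attains the minimax local power, including the constant.
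\end{abstract}

\tableofcontents

\section{Introduction}

Most methods for functional data begin by retaining a few principal components. To attach a confidence level to their number, one would like to test whether the covariance kernel $k_X$ has rank $q$ or a larger rank. The obstacle is that curves are recorded on a grid and with error. The errors give the observed covariance matrix full rank, while smoothing them away alters the rank in a manner that depends on the bandwidth. Hall and Vial \cite{HV} therefore turned to a low-noise regime, and Yao et al.\ \cite{YMW} and Li et al.\ \cite{LWC} to information criteria.

Chakraborty and Panaretos \cite{CP} showed that a formal test is possible, because continuity allows the rank to be read from the off-diagonal covariances. Their statistic is the residual sum of squares of a rank-$q$ fit to those entries. They derive its limit law and justify a bootstrap for it, subject to three restrictions. The grid size $L$ is fixed. The bootstrap theorem assumes Gaussian curves and errors. Finally, a certain Hessian must be invertible. As formulated in the arXiv version, to which we refer throughout, this last assumption cannot hold when $q\ge2$ (Section \ref{hessian}).

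For fixed $L$, much of this can be remedied by the classical theory of factor analysis, which covers redundant parameters \cite{Sh} and non-Gaussian data \cite{AA}; see \cite{FGS} for a recent treatment with local power. A separate literature lets both dimensions diverge. It includes tests based on eigenvalue gaps \cite{On}, on subsampled residuals \cite{HYF} and on four-cycle counts of refitted residuals \cite{JKLW}. Recent additions treat spike estimation and rank selection under general variance profiles or heavy tails \cite{BCLQ,La,Jha}. We know of no rank test that has been shown to have exact asymptotic level across both regimes, or to attain the minimax power in the presence of $q$ unknown components.

In this paper we obtain such a test. A determinant is linear in each entry, so independent errors do not bias a minor of the data matrix, while a signal of rank $q$ annihilates every minor of order $q+1$. We sum products of four such minors. Relative to \cite{CP}, the resulting procedure has the following advantages:
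\begin{itemize}
\item One calibration is valid for bounded $L$ and for $L\to\infty$ at any rate.
\item It needs neither Gaussianity, nor fourth moments, nor a Hessian condition.
\item The error variance may differ from entry to entry, and may depend on the signal.
\item After screening, the level is controlled uniformly over processes of rank at most $q$.
\item Its local power is minimax optimal on growing grids.
\item It involves no non-convex optimisation.
\end{itemize}

Several ingredients have precedents. Off-diagonal minors generalise Spearman's tetrads. Their moments are studied in \cite{DMO}, and U-statistic tests for such constraints, including at singular points, in \cite{SDL,LS}. For $q=0$ our statistic is the signed four-cycle count, compare \cite{CM,BM}. Expanding a characteristic polynomial in minors in order to work with second moments is an idea of \cite{BCG}. Multiplier bootstraps for degenerate U-statistics go back to \cite{DM}, and a preliminary check for lower rank appears in \cite{CF}. Our invariance argument follows \cite{MOO}, and our lower bound adapts the second moment method of \cite{Ja,BM}.

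Section \ref{method} sets up the problem, describes the test, and states its level and power properties. The proofs are in Section \ref{proofs}, and the Hessian condition is discussed in Section \ref{hessian}.

\section{Methodology}\label{method}

\subsection{Problem Statement and Background}

Let $X_1,\dots,X_n$ be independent copies of a centred process $X$ on $[0,1]$, with covariance kernel $k_X(s,t)=\sum_m\lambda_m\varphi_m(s)\varphi_m(t)$, where $\lambda_1\ge\lambda_2\ge\cdots$. We observe
\[
W_{ij}=X_i(t_j)+\varepsilon_{ij},\qquad i\le n,\ j\le L,
\]
and write $K=\{k_X(t_j,t_{j'})\}$. The hypotheses are
\[
H_{0,q}:\rank(k_X)=q\qquad\text{versus}\qquad H_{1,q}:\rank(k_X)>q .
\]
The integer $q\ge0$ is fixed, $k=q+1$, and $n,L\ge2k$. All limits are as $n\to\infty$, and \emph{$L=L_n$ is an arbitrary sequence} unless stated otherwise.

\begin{description}
\item[Assumption (C):] The kernel $k_X$ is continuous. For each $L$, a grid with $(j-1)/L\le t_j<j/L$ is given.
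\item[Assumption (N):] Given the curves, the $\varepsilon_{ij}$ are independent and centred, with variances $\sigma_{ij}^2$ in a fixed interval $[\underline\sigma^2,\bar\sigma^2]\subset(0,\infty)$. Their conditional tails satisfy $\E[\varepsilon_{ij}^2\mathbf 1\{|\varepsilon_{ij}|>T\}\mid X_1,\dots,X_n]\le\psi(T)$, for a fixed function $\psi$ with $\psi(T)\to0$ as $T\to\infty$.
\end{description}
We write (N$'$) for the special case in which the errors are independent of the curves and $\sigma_{ij}=\sigma_j$, and then put $\varsigma=L^{-1}\sum_j\sigma_j^4$. On a fixed grid, (N$'$) holds whenever the independent errors are non-degenerate, have finite variance and are identically distributed across curves, as in \cite{CP}.

\subsection{Identifiability}

Let $L_1=\lfloor L/2\rfloor$, $L_2=L-L_1$, and define $n_1,n_2$ likewise. Write $e_k$ for the $k$th elementary symmetric function of a sequence, or of the eigenvalues of a matrix. Set $\theta_{-1}=1$ and
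\begin{equation}\label{theta}
\theta_q(L)=\frac{\binom{L_1}{k}\binom{L_2}{k}}{(L_1L_2)^k}\ \operatorname*{mean}_{J\cap J'=\emptyset}\ (\det K_{J,J'})^2,
\end{equation}
the mean being over disjoint $k$-subsets of $\{1,\dots,L\}$. The diagonal of $K$ plays no part in it.

\begin{theorem}[Identifiability]\label{ident}
Assume (C). If $\rank(k_X)\le q$, then $\theta_q(L)=0$ for every $L$. In all cases, $\theta_q(L)\to e_{q+1}(\lambda_1^2,\lambda_2^2,\dots)$ as $L\to\infty$, and this limit is positive if and only if $\rank(k_X)>q$.
\end{theorem}

\begin{description}
\item[Assumption (G):] For all $n$, we have $\theta_{q-1}(L_n)>0$ under $H_{0,q}$, and $\theta_q(L_n)>0$ under $H_{1,q}$.
\end{description}

\begin{remark}[Critical Grid Size]
By Theorem \ref{ident}, (G) holds as soon as $L_n$ exceeds a finite $L_\dagger$ depending on $k_X$ and $q$. Moreover, the quantity in (G) is then bounded away from zero. Under $H_{0,q}$, (G) asks only for two disjoint sets of $q$ nodes, on each of which $\varphi_1,\dots,\varphi_q$ are linearly independent. For a Chebyshev system, $L\ge2q+2$ thus suffices.
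\end{remark}

\subsection{The Testing Procedure}

A \emph{split} $s$ partitions the curves into sets $\cI_1,\cI_2$ of sizes $n_1,n_2$, and the nodes into sets $\cJ_1,\cJ_2$ of sizes $L_1,L_2$. Each half of the sample yields a cross-covariance matrix between the two halves of the grid:
\[
M_a=\frac{1}{n_a\sqrt{L_1L_2}}\sum_{i\in\cI_a}(W_{ij}W_{ij'})_{j\in\cJ_1,\,j'\in\cJ_2},\qquad a=1,2.
\]
Draw $B=B_n$ splits uniformly, independently of each other and of the data, and let $\avg$ denote the average over them. We let $B\to\infty$, at any rate. The test statistic is
\begin{equation}\label{stat}
U_q=\avg U_q(s),\qquad U_q(s)=e_{q+1}(M_1M_2\T),
\end{equation}
with $U_{-1}=1$. By the Cauchy--Binet formula,
\begin{equation}\label{minors}
U_q(s)=(n_1n_2L_1L_2)^{-k}\sum\det W_{I_1,J_1}\det W_{I_1,J_2}\det W_{I_2,J_1}\det W_{I_2,J_2},
\end{equation}
where the sum is over $k$-subsets $I_a\subset\cI_a$ and $J_b\subset\cJ_b$.

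\begin{proposition}\label{unbiased}
Under (N), $\E U_q=\theta_q(L)\prod_{a=1}^2\prod_{l=0}^q(1-l/n_a)$. If $\rank(k_X)\le q$, then conditionally on the curves $U_q$ has mean zero and standard deviation at most
\[
C_q\,\frac{\bar\sigma^4}{nL}\Big(\bar\sigma^2+\frac1{nL}\sum_{i,j}X_i(t_j)^2\Big)^{2q}.
\]
\end{proposition}

We reject for large $U_q$. To infer the rank, we use the stepwise scheme of \cite{CP}: test $q=0,1,\dots,d$ in turn, and let $\widehat r$ be the first value not rejected. If all are rejected, we reject the global hypothesis $\rank(k_X)\le d$.

\subsection{Asymptotic Theory}

\begin{theorem}[Asymptotic Distribution of the Test Statistic]\label{limit}
Assume (C), (N$'$) and (G).
\begin{enumerate}
\item Under $H_{0,q}$, with $L$ and the $\sigma_j$ fixed, $nU_q\stackrel d\to\sum_l\mu_l(\chi_l^2-1)$. The sum is finite, the $\chi^2_l$ are independent with one degree of freedom, and the weights $\mu_l\ge0$ depend only on $K$ and the $\sigma_j$.
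\item Under $H_{0,q}$, if $L\to\infty$ at any rate, then $nL\,U_q/(2\varsigma\lambda_1^2\cdots\lambda_q^2)\stackrel d\to N(0,1)$.
\item Under $H_{1,q}$, $U_q-\theta_q(L)\to0$ and $nL\,U_q\to\infty$ in probability.
\end{enumerate}
\end{theorem}

\subsection{Bootstrap Calibration}

The practitioner need not choose between the two null limits. The following scheme reproduces whichever applies.
\begin{enumerate}
\item[(1)] Draw independent uniform signs $\eta_1,\dots,\eta_n$.
\item[(2)] For each of the $B$ splits, form $M_a^\eta$ by multiplying the $i$th summand of $M_a$ by $\eta_i$.
\item[(3)] Let $U_q^*(s)$ be the coefficient of $tt'$ in $e_{q+1}\{(M_1+tM_1^\eta)(M_2+t'M_2^\eta)\T\}$, and put $U_q^*=\avg U_q^*(s)$.
\item[(4)] Report $p_q^*=\Pp^*(U_q^*\ge U_q)$, where $\Pp^*$ refers to the signs alone.
\end{enumerate}
The \emph{plain test} rejects when $p_q^*\le\alpha$, where $0<\alpha<1$. The \emph{screened test} rejects when, in addition, $U_{q-1}\ge(nL)^{-1/8}$.

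To describe the composite null, let $\mathcal P$ consist of all models, on any grid with $L\ge2q+2$, that satisfy (N) and
\[
X(t_j)=\xi\T\phi_j,\qquad \max_j\|\phi_j\|\le\bar C,\qquad \E\xi=0,\quad \E\xi\xi\T=I_q,\quad \E[\|\xi\|^2\mathbf 1\{\|\xi\|>T\}]\le\psi(T).
\]
The constants and the function $\psi$ are common to the class. The vectors $\phi_j\in\mathbb R^q$ are otherwise arbitrary, so neither (C) nor (G) is imposed. Ranks below $q$ are included by padding $\xi$ with independent signs.

\begin{theorem}[Bootstrap Validity]\label{boot}
Assume (C), (N) and (G) in parts 1 and 2, and let $L_n$ be arbitrary.
\begin{enumerate}
\item Under $H_{0,q}$, $\Pp(p_q^*\le u)\to u$ for all $u\in(0,1)$. This remains true if the eigenvalues vary with $n$ and $\sqrt{nL}\,\lambda_q\to\infty$, the eigenfunctions and the law of the standardised scores being fixed.
\item Under $H_{1,q}$, $p_q^*\to0$ in probability.
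\item The screened test satisfies $\limsup_n\sup_{\mathcal P}\Pp(\text{reject})\le\alpha$. For a fixed kernel as in part 1 or 2, it agrees with the plain test with probability tending to one.
\end{enumerate}
\end{theorem}

Consequently, if the true rank is $r\le d$, $L\ge2d+2$ and $\theta_{r-1}(L)>0$, then $\Pp(\widehat r<r)\to0$ and $\Pp(\widehat r=r)\to1-\alpha$. Overestimation requires a rejection at $q=r$, so with screening the family-wise error rate is controlled uniformly.

\subsection{Local Power and Optimality}

We now let the excess variation vanish as the sample grows.

\begin{description}
\item[Assumption (L):] $L\to\infty$ and $X(t_j)=\xi\T\phi_j+Y(t_j)$. Here $\xi\in\mathbb R^q$ has a fixed law with mean zero and identity covariance. The $\phi_j$ are uniformly bounded, and $G=L^{-1}\sum_j\phi_j\phi_j\T\succeq cI$ for a fixed $c>0$. The process $Y=Y_n$ is centred and uncorrelated with $\xi$, with covariance matrix $K^Y$. If $R$ projects onto the orthogonal complement of the columns of $(\phi_1,\dots,\phi_L)\T$, then for a fixed $\kappa$,
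\[
\rho:=L^{-1}\|RK^YR\|_F\to0,\qquad \max_j\E Y(t_j)^4\le\kappa^2\rho^2 .
\]
\end{description}
For example, add a component $\lambda_{q+1}^{1/2}\xi_{q+1}\varphi_{q+1}$ to a fixed continuous process of rank $q$, with $\lambda_{q+1}\to0$ and $\E\xi_{q+1}^4<\infty$. Then (L) holds and $\rho\sim\lambda_{q+1}$. With several such components, $\rho^2\sim\sum_{m>q}\lambda_m^2$. Let $u_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}[Local Power]\label{power}
Assume (L) and (N$'$). Suppose that $nL\rho^2/(2\varsigma)\to\beta\in(0,\infty]$, or that $Y=0$ and $\beta=0$. Then both tests reject with probability tending to $\Phi(\beta-u_\alpha)$.
\end{theorem}

\begin{theorem}[Optimality]\label{lower}
Let $\Pp_0$ satisfy (L) with $Y=0$ and independent $N(0,1)$ errors. Let $\vartheta_n$ be any tests with $\limsup\E_0\vartheta_n\le\alpha$. For all $\beta\in(0,\infty)$ and $\delta>0$, there are alternatives under which
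\[
\limsup_n\E\vartheta_n\le\Phi(\beta-u_\alpha)+\delta .
\]
They satisfy (L) with the same $\xi$ and $\phi_j$, and $nL\rho^2/2\to\beta$. The process $Y$ is continuous and of finite rank, and the errors are Gaussian with a common variance tending to one.
\end{theorem}

Thus the test is minimax, constant included, whatever the ratio $L/n$. The condition on $\lambda_q$ in Theorem \ref{boot} says exactly that the $q$th component lies above this detection threshold.

For heteroskedastic Gaussian errors, Theorem \ref{lower} applies to the rescaled data $W_{ij}/\sigma_j$. Its bound can be reached without knowing the $\sigma_j$. Set aside $m$ curves, with $m\to\infty$ and $m=o(n)$. Let $j',j''$ be the two indices nearest to $j$, other than $j$. Define $\widehat\sigma_j^2$ by truncating
\[
m^{-1}\sum_{i\le m}(W_{ij}-W_{ij'})(W_{ij}-W_{ij''})
\]
to $[\underline\sigma^2/2,2\bar\sigma^2]$, these two bounds being taken as known.

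\begin{corollary}\label{adapt}
Let $X$ be a fixed process of rank $q$ satisfying (C), plus a perturbation, and let the errors be Gaussian and satisfy (N$'$). Suppose that $X(t_j)/\sigma_j$ satisfies (L), with $nL\rho^2/2\to\beta>0$, or with $Y=0$ and $\beta=0$. Then the test applied to $\{W_{ij}/\widehat\sigma_j:i>m\}$ rejects with probability tending to $\Phi(\beta-u_\alpha)$.
\end{corollary}

\begin{remark}[Scope]
Local power is established only for $L\to\infty$, and for perturbations obeying the last inequality in (L). Some condition of this kind is unavoidable, since a diagonal $K^Y$ can be absorbed into the noise, but we do not claim that ours is the weakest. Optimality refers to Gaussian errors and to alternatives with no prescribed modulus of continuity.
\end{remark}

\subsection{Practical Implementation}

The sum \eqref{minors} is never formed. Newton's identities give $U_0(s),\dots,U_q(s)$ from the traces of the first $q+1$ powers of $M_1M_2\T$, in $O(nL^2+kL^3)$ operations. Running the same recursion modulo $t^2$ and $t'^2$ gives $U_q^*(s)$, and $p_q^*$ is approximated by repeating the signs. An unknown mean function can be removed by differencing disjoint pairs of curves, at the price of halving $n$. The plain test is scale invariant. The screening threshold is not, and has not been tuned. We have not studied finite-sample performance numerically.

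\section{Appendix}

\subsection{Proofs of Formal Statements}\label{proofs}

Put $\tau=(nL)^{-1/2}$. Constants $C,c>0$ do not depend on $n$, $L$ or the splits. We write $\|\cdot\|$ for the Euclidean or operator norm, $\langle\cdot,\cdot\rangle$ for the Frobenius inner product, and $\|\cdot\|_p$ for the $L^p$ norm. The compound $A^{[r]}$ is the matrix of $r\times r$ minors of $A$, with $A^{[0]}=1$. It satisfies
\[
(AA')^{[r]}=A^{[r]}A'^{[r]},\qquad \tr A^{[r]}=e_r(A),\qquad \|A^{[r]}\|_F\le\|A\|_F^r .
\]

Two routine facts are used repeatedly. The \emph{weak law} states that row averages of an array of centred, row-wise i.i.d.\ Hilbert space variables with uniformly integrable norms tend to zero in $L^1$. It follows by truncation. Second, errors are \emph{averaged over splits} by taking expectations. In each instance, the error or its conditional $L^2$ norm is uniformly bounded on an event that does not involve the split and has probability arbitrarily close to one. By bounded convergence, it then suffices to prove convergence in probability for a single split.

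Let $w_{ab}=W_{\cI_a,\cJ_b}/\sqrt{n_aL_b}$, so that $M_a=w_{a1}\T w_{a2}$. Let $x_{ab}$ and $z_{ab}$ be the corresponding blocks of signal and noise. Note that $n_a\ge n/3$ and $L_b\ge L/3$. For four matrices $Z=(Z_{ab})$, put
\[
\mathcal C(Z)=\tr(Z_{11}\T D_1Z_{12}Z_{22}\T D_2Z_{21}).
\]
Then $U_q(s)=\mathcal C(w^{[k]})$ with $D_a=I$. With $\Xi_a=\diag(\eta_i:i\in\cI_a)$, the bootstrap statistic $U_q^*(s)$ is the same expression with
\[
D_a=\frac{d}{dt}(I+t\Xi_a)^{[k]}\Big|_{t=0}=\diag\Big(\sum_{i\in I}\eta_i\Big)_{I}.
\]
In both cases $\|D_a\|\le k$, which lets us treat the two statistics together.

\begin{lemma}\label{cycle}
For a random matrix $Z$ with independent copy $Z'$, let $N(Z)=(\E\langle Z,Z'\rangle^2)^{1/4}$. Then $N$ is a norm, and $N(\cL Z)\le\|\cL\|N(Z)$ for every linear map $\cL$. If the $Z_{ab}$ are independent and the $D_a$ are fixed, then
\[
\|\mathcal C(Z)\|_2\le\|D_1\|\|D_2\|\prod_{a,b}N(Z_{ab}).
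\]
\end{lemma}

\begin{proof}
The quantity $N(Z)^2$ is the Frobenius norm of the second moment matrix of $\operatorname{vec}Z$. Hence $N(Z)$ is the Schatten $4$-norm of the map $A\mapsto\langle A,Z\rangle$ into $L^2$, which gives the first two claims. The matrix $\mathcal T_{ab}=\E(Z_{ab}\otimes Z_{ab})$ has the same entries as that second moment matrix, so $\|\mathcal T_{ab}\|_F=N(Z_{ab})^2$. Since $(\tr A)^2=\tr(A\otimes A)$, independence gives
\[
\E\,\mathcal C(Z)^2=\tr\{\mathcal T_{11}\T(D_1\otimes D_1)\mathcal T_{12}\mathcal T_{22}\T(D_2\otimes D_2)\mathcal T_{21}\}\le\|D_1\|^2\|D_2\|^2\prod_{a,b}\|\mathcal T_{ab}\|_F.\qedhere
\]
\end{proof}

\begin{lemma}\label{expand}
\begin{enumerate}
\item For any order $k$, $(A+E)^{[k]}=\sum_{r=0}^k\cL_{A,r}(E^{[r]})$, where $\cL_{A,r}$ is linear and $\|\cL_{A,r}\|\le\binom kr\|A^{[k-r]}\|_F$.
\item Given the curves, $N(z_{ab}^{[r]})\le(3\bar\sigma^2\tau)^{r/2}$.
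\item Let $z^{(1)},\dots,z^{(l)}$ be distinct noise blocks, possibly transposed. Given the curves, for fixed matrices $A_i$,
\[
\|\tr(z^{(1)}A_1\cdots z^{(l)}A_l)\|_2\le(3\bar\sigma\tau)^l\prod_i\|A_i\|_F .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Laplace expansion, $\det(A+E)_{I,J}$ is the sum of $\pm\det E_{I',J'}\det A_{I\setminus I',J\setminus J'}$ over $I'\subset I$ and $J'\subset J$ of equal size $r$. There are $\binom kr^2$ terms for each $r$. Applying Cauchy--Schwarz to these terms and summing over $I,J$ proves part 1.

Distinct multilinear monomials in the errors are orthogonal. The entries of $z_{ab}^{[r]}$ are therefore orthogonal, with second moments at most $r!\{\bar\sigma^2/(n_aL_b)\}^r$. Their number is at most $(n_aL_b)^r/r!^2$. Thus $N^4\le\{\bar\sigma^4/(n_aL_b)\}^r$, which is part 2. In part 3, each monomial appears once, and its coefficient is a product of one entry from each $A_i$.
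\end{proof}

\begin{proof}[Proof of Theorem \ref{ident}]
The first claim holds because $\rank K\le\rank(k_X)$. The prefactor in \eqref{theta} tends to $k!^{-2}$. The mean is a Riemann sum from which a fraction $O(1/L)$ of the terms is omitted, so it tends to $\iint\det\{k_X(u_a,v_b)\}^2\,du\,dv$, with $u,v\in[0,1]^k$. By Mercer's theorem and Cauchy--Binet,
\[
\det\{k_X(u_a,v_b)\}=\sum_{|S|=k}\Big(\prod_{m\in S}\lambda_m\Big)\varphi_S(u)\varphi_S(v),\qquad\varphi_S(u)=\det\{\varphi_m(u_a)\}_{m\in S,\,a\le k}.
\]
The $\varphi_S$ are orthogonal with squared norm $k!$. The integral is thus $k!^2e_k(\lambda_1^2,\lambda_2^2,\dots)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unbiased}]
Each term of \eqref{minors} is multilinear in distinct entries of $W$. Its conditional mean is therefore obtained by deleting the errors, and vanishes when the rank is at most $q$. For $k$ i.i.d.\ curves indexed by $I$, expanding both determinants gives $\E(\det X_{I,J}\det X_{I,J'})=k!\det K_{J,J'}$. Summing proves the formula for $\E U_q$.

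If the rank is at most $q$, then $x_{ab}^{[k]}=0$. Lemma \ref{expand} gives $N(w_{ab}^{[k]})\le C_q\sum_{r=1}^k\|x_{ab}\|_F^{k-r}(\bar\sigma^2\tau)^{r/2}$. Now apply Lemma \ref{cycle} and Minkowski's inequality.
\end{proof}

\begin{lemma}\label{lln}
Under (C) and (N), whatever the rank of the fixed kernel $k_X$, we have $U_q-\theta_q(L)\to0$ and $U_q^*\to0$ in probability.
\end{lemma}

\begin{proof}
Let $M_s=K_{\cJ_1,\cJ_2}/\sqrt{L_1L_2}$. By mean square continuity, $\{X(t)^2:t\in[0,1]\}$ is uniformly integrable, and so are its convex combinations. The weak law gives $x_{a1}\T x_{a2}-M_s\to0$ and $x_{a1}\T\Xi_ax_{a2}\to0$ in Frobenius norm. The remaining terms of $M_a$ and $M_a^\eta$ involve noise and have mean squared norm $O(1/n)$. Hence $M_a-M_s\to0$ and $M_a^\eta\to0$.

All these matrices are bounded on the event $\{\tau^2\sum_{i,j}W_{ij}^2\le T\}$. Furthermore,
\[
U_q(s)=\langle M_1^{[k]},M_2^{[k]}\rangle,\qquad U_q^*(s)=\langle\cL_{M_1,1}M_1^\eta,\cL_{M_2,1}M_2^\eta\rangle .
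\]
Lemma \ref{expand}(1) then yields $U_q-\avg\|M_s^{[k]}\|_F^2\to0$ and $U_q^*\to0$. Finally, $\|M_s^{[k]}\|_F^2$ is bounded and has mean $\theta_q(L)$ over the split, and $B\to\infty$.
\end{proof}

The remaining proofs share one setting, in which everything may depend on $n$:
\begin{equation}\label{M}
X(t_j)=\xi\T\Lambda^{1/2}\phi_j+Y(t_j),\qquad\Lambda=\diag(\lambda_1\ge\dots\ge\lambda_q>0),\qquad\max_j\|\phi_j\|\le C.
\end{equation}
Here $\xi$ is centred with identity covariance, $\|\xi\|^2$ is uniformly integrable, and (N) holds. Conditioning on the curves includes conditioning on $\xi_i$ and $Y_i$. For $q=0$, empty determinants and $\lambda_q$ are read as $1$.

Now write $w_{ab}=x_{ab}+y_{ab}+z_{ab}$, where $y_{ab}$ comes from $Y$ and $x_{ab}=f_a\Lambda^{1/2}c_b\T$. The matrix $f_a$ has rows $\xi_i\T/\sqrt{n_a}$ for $i\in\cI_a$, and $c_b$ has rows $\phi_j\T/\sqrt{L_b}$ for $j\in\cJ_b$. Put
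\[
g_a=\det f_a\T f_a,\qquad h_b=\det c_b\T c_b,\qquad\omega=\avg h_1h_2,\qquad\nu=\tau+\tau^2\sum_{i,j}Y_i(t_j)^2 .
\]
Let $\Pi_a$ project onto the range of $f_a$, let $Q_a=I-\Pi_a$, and let $R_b$ project onto the orthogonal complement of the range of $c_b$. Define
\begin{equation}\label{Q}
\cQ_s(E)=h_1h_2\tr(R_1E_{11}\T S_1E_{12}R_2E_{22}\T S_2E_{21}),\qquad S_a=g_aQ_a .
\end{equation}
Define $\cQ_s^*$ in the same way, with $S_a^*=g_a\{Q_a\Xi_aQ_a+\tr(\Pi_a\Xi_a)Q_a\}$ in place of $S_a$. The event $\mathcal E=\{n^{-1}\sum_i\|\xi_i\|^2\le q+1\}$ has probability tending to one. On it, $\|f_a\|_F$, $\|S_a\|$ and $\|S_a^*\|$ are bounded.

\begin{lemma}[Linearisation]\label{lin}
On $\mathcal E\cap\{\nu\le\lambda_q\}$, conditionally on the curves and signs,
\[
\Big\|\frac{U_q(s)}{\det\Lambda^2}-\cQ_s(y+z)\Big\|_2\le\frac{C\nu^{5/2}}{\lambda_q^{1/2}},\qquad
\Big\|\frac{U_{q-1}(s)}{\det\Lambda^2}-g_1g_2h_1h_2\Big\|_2\le\frac{C\nu^{1/2}}{\lambda_q^{1/2}} .
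\]
The first bound also holds for $U_q^*(s)$ and $\cQ_s^*$.
\end{lemma}

\begin{proof}
Let $E=y+z$, and drop the block indices. Lemma \ref{expand} gives $N(E^{[r]})\le C\nu^{r/2}$. Also $x^{[k]}=0$, and $\|x^{[l]}\|_F\le C(\lambda_1\cdots\lambda_l)^{1/2}$ for $l\le q$. Therefore $w^{[k]}=\sum_{r=1}^k\cL_{x,r}(E^{[r]})$, with
\[
N\{\cL_{x,r}(E^{[r]})\}\le C(\det\Lambda)^{1/2}\,\nu^{1/2}(\nu/\lambda_q)^{(r-1)/2}.
\]
Expand $\mathcal C(w^{[k]})$ over the four blocks. By Lemma \ref{cycle}, every term with some $r\ge2$ has $L^2$ norm at most $C\det\Lambda^2\,\nu^{5/2}\lambda_q^{-1/2}$.

It remains to identify the term with $r=1$ in all four blocks. Define the linear map $A_fu=[u,f]^{[k]}$. Since $x+tuv\T=[u,f]\diag(t,\Lambda^{1/2})[v,c]\T$, we have
\[
\cL_{x,1}(E)=(\det\Lambda)^{1/2}A_fEA_c\T
\]
for $E=uv\T$, and hence for all $E$. Note that $A_fu=A_fQu$. For $u,v$ orthogonal to the range of $f$,
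\begin{align*}
(A_fu)\T(I+t\Xi)^{[k]}A_fv&=\det\{[u,f]\T(I+t\Xi)[v,f]\}\\
&=g\{u\T v+t\,u\T\Xi v+t\tr(\Pi\Xi)\,u\T v\}+O(t^2).
\end{align*}
If $f$ is rank deficient, then $A_f=0$ and $g=0$. Thus $A_f\T DA_f$ equals $S$ or $S^*$, according to the choice of $D$. Similarly $A_c\T A_c=hR$. Substitution gives $\det\Lambda^2$ times $\cQ_s(E)$ or $\cQ_s^*(E)$.

For $U_{q-1}$, expand $w^{[q]}$ instead. The term $r=0$ gives $\mathcal C(x^{[q]})=\det\Lambda^2\,g_1g_2h_1h_2$, and the $r$th term of each block has $N\le C(\det\Lambda)^{1/2}(\nu/\lambda_q)^{r/2}$.
\end{proof}

Let $\zeta_i=(\varepsilon_{ij}\varepsilon_{ij'})_{j<j'}$. Its coordinates are centred and uncorrelated given the curves. Let $P_s$ be the orthogonal projection that acts as $R_1\otimes R_2$ on the pairs $\{j,j'\}$ separated by $s$, and as zero on the others. When $\omega>0$, set
\begin{equation}\label{Gamma}
\Gamma_{ii'}=\frac{nL}{\omega\,n_1n_2L_1L_2}\avg\big[h_1h_2\mathbf 1\{s\text{ separates }i,i'\}P_s\big],\qquad
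V(\eta)=\sum_{i<i'}\eta_i\eta_{i'}\,\zeta_i\T\Gamma_{ii'}\zeta_{i'} .
\end{equation}
Since $\tr P_s\ge(L_1-q)(L_2-q)\ge L_1L_2/k^2$, any list of splits satisfies
\begin{equation}\label{Gbounds}
\|\Gamma_{ii'}\|\le C\tau^2,\qquad\sum_{i<i'}\tr\Gamma_{ii'}\ge\tau^{-2}/k^2 .
\end{equation}
Let $V_G$ be $V(\mathbf 1)$ with the $\zeta_i$ replaced by independent centred Gaussian vectors with the same covariances. Let $F_n$ be its distribution function, given the curves and splits.

\begin{lemma}[Invariance]\label{inv}
Condition on the curves and splits, and let $\eta'$ be an independent copy of $\eta$. The following hold uniformly in the conditioning.
\begin{enumerate}
\item $c\le\var V_G\le C$, and $F_n(x+\delta)-F_n(x)\le C\delta^{1/2}$ for all $x$ and $\delta>0$.
\item The distribution function of $(V(\mathbf 1),V(\eta),V(\eta'))$ is $F_n(x)F_n(x')F_n(x'')+o(1)$, uniformly in its arguments.
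\item If $L\to\infty$, then $V_G/(\var V_G)^{1/2}\stackrel d\to N(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Part 1.} We have $\var V_G=\var V(\mathbf 1)\asymp\sum_{i<i'}\|\Gamma_{ii'}\|_F^2$. By \eqref{Gbounds}, $\|\Gamma_{ii'}\|_F^2\le CL^2\tau^4=C/n^2$. The matrices have at most $\tau^{-4}$ diagonal entries in total, so Cauchy--Schwarz and \eqref{Gbounds} give the lower bound. The Carbery--Wright inequality \cite{CW} states that $\Pp(|P|\le\delta\|P\|_2)\le C\delta^{1/2}$ for a non-zero quadratic polynomial $P$ of a Gaussian vector, in any dimension. Apply it to $V_G-x$.

\emph{Part 2.} By part 1, it suffices to compare expectations of test functions with three bounded derivatives. Truncate each error at $T$ and recentre it. The resulting changes in the coordinates of $\zeta_i$ are centred and uncorrelated, with variances at most $C\psi(T)$. Thus each $V$ changes by at most $C\psi(T)^{1/2}$ in $L^2$. So does $V_G$, if both versions are built from the same standard normal variables. We may therefore assume that the errors are bounded, with constants now depending on $T$.

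Burkholder's inequality gives $\|\sum d_j\|_4^2\le C\sum\|d_j\|_4^2$ for martingale differences. Applying it twice shows that $\|a\T\zeta_i\|_4\le C\|a\|$ for every vector $a$. The same bound holds for $\eta_i\zeta_i$ and for the Gaussian vectors.

Replace the triples $(\zeta_i,\eta_i\zeta_i,\eta_i'\zeta_i)$, one index at a time, by three independent Gaussian vectors. Means and covariances are preserved. At each stage, each of the three statistics is affine in the $i$th vector $Z_i$. Its linear part is $Z_i\T a$, where $a=\sum_{i'\ne i}\Gamma_{ii'}Z_{i'}$ is independent of $Z_i$. Summing over the coordinates $a_p$ of $a$,
\[
\|Z_i\T a\|_4^2\le C\sum_p\|a_p\|_4^2\le C\sum_{i'\ne i}\|\Gamma_{ii'}\|_F^2\le C/n .
\]
Taylor's formula bounds the error of each replacement by $Cn^{-3/2}$, and the total by $Cn^{-1/2}$. Let $n\to\infty$ and then $T\to\infty$.

\emph{Part 3.} The variable $V_G$ is a centred quadratic form in standard normal variables. Its matrix has operator norm at most $Cn\tau^2=C/L$. Diagonalise it and apply Lyapunov's theorem.
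\end{proof}

\begin{proposition}\label{null}
In setting \eqref{M}, let $Y=0$, and let the splits be deterministic with $\omega^2\lambda_q/\tau\to\infty$. Let $\widetilde U$ and $\widetilde U^*$ be $U_q$ and $U_q^*$ divided by $\omega\tau^2\det\Lambda^2$. Then
\[
\widetilde U=V(\mathbf 1)+o_P(1),\qquad\widetilde U^*=V(\eta)+o_P(1),
\]
and $p_q^*$ is asymptotically uniform.
\end{proposition}

\begin{proof}
\emph{Step 1: Removing the scores.} By uniform integrability, $f_a\T f_a\to I$ and $\max_i\|\xi_i\|^2/n\to0$ in probability. Hence $g_a\to1$ and
\[
\E^*\{\tr(\Pi_a\Xi_a)\}^2=\sum_i(\Pi_a)_{ii}^2\le q\max_i(\Pi_a)_{ii}\to0 .
\]
Also $\|\Pi_a\|_F^2\le q$. It follows that $\|S_a-I\|_F/\sqrt n$ and $\|S_a^*-\Xi_a\|_F/\sqrt n$ tend to zero in probability. They are bounded on $\mathcal E$, and their laws do not depend on the split.

Replace $S_a$ by $I$ in $\cQ_s(z)$, and $S_a^*$ by $\Xi_a$ in $\cQ_s^*(z)$. By Lemma \ref{expand}(3), the conditional $L^2$ error is at most $Ch_1h_2\tau^2$ times the sum of these vanishing quantities. After the replacement, the averages over splits are exactly $\omega\tau^2V(\mathbf 1)$ and $\omega\tau^2V(\eta)$. Therefore
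\begin{equation}\label{pure}
\avg\cQ_s(z)=\omega\tau^2\{V(\mathbf 1)+o_P(1)\},\qquad\avg\cQ^*_s(z)=\omega\tau^2\{V(\eta)+o_P(1)\}.
\end{equation}
This step does not use $Y=0$. Since $\omega$ is bounded, $\nu=\tau=o(\lambda_q)$. Lemma \ref{lin} bounds the remainders in $\widetilde U$ and $\widetilde U^*$ by $O_P\{\omega^{-1}(\tau/\lambda_q)^{1/2}\}=o_P(1)$.

\emph{Step 2: The bootstrap law.} Let $F^*(x)=\Pp^*(\widetilde U^*\le x)$. Its square is the $\Pp^*$-probability that two independent bootstrap replicates are both at most $x$. By Lemma \ref{inv} and the expansion of $\widetilde U^*$, its first two moments given the curves are $F_n(x)+o_P(1)$ and $F_n(x)^2+o_P(1)$, uniformly in $x$. Apply Chebyshev's inequality at finitely many quantiles of $F_n$, and use monotonicity. This gives
\begin{equation}\label{bootlaw}
\sup_x|F^*(x)-F_n(x)|\to0\quad\text{in probability.}
\end{equation}
Thus $p_q^*=1-F_n(\widetilde U)+o_P(1)=1-F_n\{V(\mathbf 1)\}+o_P(1)$, which is asymptotically uniform by Lemma \ref{inv}.
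\end{proof}

Proposition \ref{null} holds along every deterministic sequence of splits that meets its condition. It therefore holds for random splits whenever $\omega$ is bounded away from zero with probability tending to one.

\begin{lemma}\label{large}
In setting \eqref{M}, assume (N$'$), $L\to\infty$ and $G=L^{-1}\sum_j\phi_j\phi_j\T\succeq cI$. Then, in probability, $h_b-\det G\to0$ for a uniform split, $\omega-\det G^2\to0$, and $\sup_x|F_n(x)-\Phi\{x/(2\varsigma)\}|\to0$.
\end{lemma}

\begin{proof}
For bounded vectors in a Hilbert space, indexed by the nodes, the mean over a random $\cJ_b$ differs from the overall mean by $O(L^{-1/2})$ in $L^2$. Applied to $\phi_j\phi_j\T$, this gives the first two claims.

By Lemma \ref{expand}(3), we may now replace $h_bR_b$ by $(\det G)I$. This changes $V(\mathbf 1)$ by $o_P(1)$ in $L^2$, conditionally on the splits. Up to a factor tending to one, what remains is
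\[
16\tau^2\sum_{i<i'}\sum_{j<j'}\pi_{ii'jj'}\,\varepsilon_{ij}\varepsilon_{ij'}\varepsilon_{i'j}\varepsilon_{i'j'},
\]
where $\pi_{ii'jj'}$ is the fraction of splits that separate both pairs. Since $B\to\infty$, these fractions tend to $1/4$ in mean square, uniformly. Hence
\[
\var V_G=16\tau^4\binom n2\sum_{j<j'}\sigma_j^4\sigma_{j'}^4+o_P(1)=4\varsigma^2+o_P(1).
\]
Lemma \ref{inv}(3) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{limit} and \ref{boot}]
\emph{Step 1: The null hypothesis.} Under $H_{0,q}$, \eqref{M} holds with $Y=0$ and $\phi_j=(\varphi_1(t_j),\dots,\varphi_q(t_j))\T$. The bounded variable $h_1h_2$ has mean $\theta_{q-1}(L)/\det\Lambda^2$, which depends only on the eigenfunctions and the grid. By (G) and Theorem \ref{ident}, this mean is bounded away from zero. Since $B\to\infty$, so is $\omega$, with probability tending to one. Proposition \ref{null} now gives Theorem \ref{boot}(1). If $L\to\infty$, then $G\to I$, and Lemma \ref{large} gives Theorem \ref{limit}(2).

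If $L$ is fixed, put $\bar P=\E(h_1h_2P_s)$. By \eqref{Gamma}, $n\omega\Gamma_{ii'}\to2L\bar P/(L_1L_2)$ in mean square, uniformly in $i,i'$. For i.i.d.\ centred Gaussian vectors $Z_i$, the variable $2n^{-1}\sum_{i<i'}Z_i\T\bar PZ_{i'}$ converges in law to $Z_1\T\bar PZ_1-\E Z_1\T\bar PZ_1$. Theorem \ref{limit}(1) follows, with $\mu_l$ the eigenvalues of $\det\Lambda^2\,\Sigma^{1/2}\bar P\Sigma^{1/2}/(L_1L_2)$ and $\Sigma=\diag(\sigma_j^2\sigma_{j'}^2)_{j<j'}$.

\emph{Step 2: The alternative.} Under $H_{1,q}$, $\theta_q(L)$ is bounded away from zero. Lemma \ref{lln} gives Theorem \ref{limit}(3) and Theorem \ref{boot}(2). Under either hypothesis, $\theta_{q-1}(L)$ is also bounded away from zero, because a non-singular matrix has a non-zero minor of the next lower order. By Lemma \ref{lln}, the screen is passed with probability tending to one.

\emph{Step 3: Uniformity.} Take any sequence of models in $\mathcal P$ and any deterministic lists of splits. Then \eqref{M} holds with $\Lambda=I$ and $Y=0$. Along indices with $\omega>\tau^{1/3}$, Proposition \ref{null} shows that $\Pp(p_q^*\le\alpha)\to\alpha$. Along the other indices, Lemma \ref{lin} gives $U_{q-1}=O_P(\tau^{1/3})$, so that $\Pp(U_{q-1}\ge\tau^{1/4})\to0$. Since $\tau^{1/4}=(nL)^{-1/8}$, this proves Theorem \ref{boot}(3).
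\end{proof}

\begin{proof}[Proof of Theorem \ref{power}]
Use \eqref{M} with $\Lambda=I$. By Lemmas \ref{lin} and \ref{large}, $U_{q-1}=\det G^2+o_P(1)$, so the screen may be ignored. The case $Y=0$ follows from Proposition \ref{null}.

Otherwise $\tau=O(\rho)$, and $\E Y(t_j)^2\le\kappa\rho$ gives $\nu=O_P(\rho)$. We work on $\mathcal E\cap\{\nu\le T\rho\}$, with $T$ large. The remainder in Lemma \ref{lin} is $O_P(\rho^{5/2})$. Expand $\cQ_s(y+z)$ and $\cQ_s^*(y+z)$ according to the number $l$ of noise blocks. The term $l=4$ is given by \eqref{pure}.

\emph{Step 1: Mixed terms.} Apply Lemma \ref{expand}(3). A matrix lying between two cyclically consecutive noise blocks has squared Frobenius norm $O(\rho^r)$ if it contains $r\ge1$ blocks of $y$. If it contains none, it is one of $S_a,S_a^*,R_b$, with squared norm $O(n)$ or $O(L)$. For $l=2$ at most one such matrix occurs. For $l=3$ there is one of each size. The conditional second moments for $l=1,2,3$ are thus at most constant multiples of
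\[
\tau^2\rho^3,\qquad\tau^4\max(n,L)\rho^2=\frac{\tau^2\rho^2}{\min(n,L)},\qquad\tau^6nL\rho=\tau^4\rho .
\]
All three are $o(\rho^4)$.

\emph{Step 2: The term without noise.} Let $K_s^Y=K^Y_{\cJ_1,\cJ_2}/\sqrt{L_1L_2}$. Both $y_{a1}\T y_{a2}-K_s^Y$ and $y_{a1}\T\Xi_ay_{a2}$ have mean squared Frobenius norm at most $\kappa^2\rho^2/n_a$. The matrix $f_a\T y_{ab}/\sqrt\rho$ is an average of centred i.i.d.\ terms whose norms are bounded in $L^{4/3}$. By the weak law, $\|\Pi_ay_{ab}\|_F=o_P(\sqrt\rho)$. Hence
\[
\cQ_s(y)=h_1h_2\|R_1K_s^YR_2\|_F^2+o_P(\rho^2),\qquad\cQ_s^*(y)=o_P(\rho^2).
\]

Regard $v_j=Y(t_j)/\sqrt\rho$ as a bounded vector in $L^2(\Pp)$. For a set of nodes $\cJ$, let a bar denote the mean over $\cJ$, and define
\begin{equation}\label{schur}
\mathcal G_{\cJ}=\overline{v\otimes v}-\overline{v\otimes\phi}\ \big(\overline{\phi\otimes\phi}\big)^{-1}\ \overline{\phi\otimes v}.
\end{equation}
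Since $K^Y/\rho$ is the Gram matrix of the $v_j$, we have $\|R_1K_s^YR_2\|_F^2=\rho^2\langle\mathcal G_{\cJ_1},\mathcal G_{\cJ_2}\rangle_{\rm HS}$ whenever $h_1h_2>0$. For the full grid, $\|\mathcal G\|_{\rm HS}=1$ by the definition of $\rho$. The sampling bound in the proof of Lemma \ref{large} shows that $\|\mathcal G_{\cJ_b}-\mathcal G\|_{\rm HS}\to0$ in probability. Thus $\avg\cQ_s(y)=\omega\rho^2\{1+o_P(1)\}$.

\emph{Step 3: Conclusion.} Collecting the terms,
\begin{equation}\label{shift}
\widetilde U=V(\mathbf 1)+nL\rho^2+o_P(nL\rho^2),\qquad\widetilde U^*=V(\eta)+o_P(nL\rho^2).
\end{equation}
If $\beta=\infty$, then $p_q^*\to0$ in probability. If $\beta<\infty$, the proof of \eqref{bootlaw} applies unchanged. Lemma \ref{large} then gives $p_q^*=1-\Phi\{\widetilde U/(2\varsigma)\}+o_P(1)$ and $\widetilde U/(2\varsigma)\stackrel d\to N(\beta,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
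\emph{Step 1: The alternatives.} Fix an integer $r>2\beta$. Put $\gamma=\tau\sqrt{2\beta/r}$ and $v=r\gamma$, so that $v^2nL=2r\beta$. Given a sign matrix $\sB\in\{\pm1\}^{L\times r}$, let
\[
\{Y_i(t_j)\}=\sqrt\gamma\,\sA\sB\T ,
\]
where $\sA\in\{\pm1\}^{n\times r}$ is uniform and independent of everything else. Interpolate linearly between the nodes, and let the errors be $N(0,1-v)$.

For a sequence $\delta_n\to0$, call $\sA$ good if $\|\sA\T\sA/n-I\|\le\delta_n$. Call $\sB$ good if $\|\sB\T\sB/L-I\|+\|\sB\T R\sB/L-I\|\le\delta_n$. Since $I-R$ has rank $q$, we can choose $\delta_n$ so that uniform sign matrices are good with probability tending to one. For good $\sB$, we have $\rho^2\sim r\gamma^2=2\beta\tau^2$ and $\E Y(t_j)^4\le3v^2$. Hence (L) holds.

The scores $\xi_i$ have the same law under all these models and are independent of the rest. Integrating them out turns $\vartheta_n$ into a randomised test based on $W_{ij}-\xi_i\T\phi_j$. For these data, let $\Pp_1$ be the mixture in which $\sA$ and $\sB$ are uniform on the good sets. It is within $o(1)$ in total variation of the average of the above alternatives over good $\sB$. It thus suffices to bound $\E_1\vartheta_n$.

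\emph{Step 2: The second moment.} Let $\ell=d\Pp_1/d\Pp_0$. Put $\mu=\sqrt\gamma\,\sA\sB\T$, and let primes denote independent copies. A Gaussian integral gives
\[
\E_0\ell^2=(1-v^2)^{-nL/2}\,\E\exp\Big\{\frac{2\langle\mu,\mu'\rangle-v(\|\mu\|_F^2+\|\mu'\|_F^2)}{2(1-v^2)}\Big\}.
\]
On the good sets, $\|\mu\|_F^2=vnL\{1+o(1)\}$ uniformly. Therefore
\[
\E_0\ell^2=e^{-r\beta+o(1)}\,\E\exp\{t\langle\sA\T\sA',\sB\T\sB'\rangle\},\qquad t=\gamma/(1-v^2).
\]
Dropping the restrictions on $\sA'$ and $\sB'$ costs at most a factor $1+o(1)$. Fix good $\sA,\sB$, and use $\cosh x\le e^{x^2/2}$ to average over $\sA'$. The result is at most
\[
\exp\{t^2n(1+\delta_n)\|\sB\T\sB'\|_F^2/2\}=\E_{\mathsf G}\exp\{t\sqrt{n(1+\delta_n)}\,\langle\mathsf G,\sB\T\sB'\rangle\},
\]
where $\mathsf G$ is an $r\times r$ standard Gaussian matrix. Averaging over $\sB'$ in the same way, and then over $\mathsf G$, gives at most $\{1-t^2nL(1+\delta_n)^2\}^{-r^2/2}$. Consequently,
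\[
\limsup_n\E_0\ell^2\le e^{-r\beta}(1-2\beta/r)^{-r^2/2}=e^{\beta^2}+\epsilon_r,\qquad\epsilon_r\to0\ \text{ as }r\to\infty .
\]

\emph{Step 3: The power bound.} Compute $Z_n=nL\,U_0/2$ from the reduced data, treating the splits as independent auxiliary randomness. Let $Z$ be standard normal. Apply Theorem \ref{limit}(2) and \eqref{shift} with $q=0$. They show that $Z_n\stackrel d\to Z$ under $\Pp_0$, and $Z_n\stackrel d\to Z+\beta$ along every sequence of good $\sB$, hence also under $\Pp_1$.

Let $g(x)=e^{\beta x-\beta^2/2}$ and $g_T=\min(g,T)$. Then
\[
\limsup_n\E_0\{\ell-g_T(Z_n)\}^2\le e^{\beta^2}+\epsilon_r-2\E g_T(Z+\beta)+\E g_T(Z)^2 .
\]
The right side tends to $\epsilon_r$ as $T\to\infty$. With $c_\alpha=g(u_\alpha)$,
\[
\E_1\vartheta_n\le\E_0\{g_T(Z_n)-c_\alpha\}_++c_\alpha\E_0\vartheta_n+\|\ell-g_T(Z_n)\|_2 .
\]
Letting $n\to\infty$ and then $T\to\infty$ yields
\[
\limsup_n\E_1\vartheta_n\le\E\{g(Z)-c_\alpha\}_++c_\alpha\alpha+\epsilon_r^{1/2}=\Phi(\beta-u_\alpha)+\epsilon_r^{1/2}.
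\]
Choose $r$ with $\epsilon_r^{1/2}\le\delta$. For each $n$, choose a good $\sB$ at which the power does not exceed its average.
\end{proof}

\begin{proof}[Proof of Corollary \ref{adapt}]
By continuity, and since $\rho\to0$, the increments of $X$ between neighbouring nodes tend to zero uniformly in $L^2$. Also $\E(\varepsilon_{ij}-\varepsilon_{ij'})(\varepsilon_{ij}-\varepsilon_{ij''})=\sigma_j^2$. The weak law gives $\max_j\E|\widehat\sigma_j^2-\sigma_j^2|\to0$. The ratios $\sigma_j/\widehat\sigma_j$ are thus bounded above and below, and $L^{-1}\sum_j|\sigma_j/\widehat\sigma_j-1|\to0$ in probability.

Multiplying the $j$th standardised column by this ratio changes each mean in \eqref{schur} by $o_P(1)$. Conditionally on the reserved curves, the data $W_{ij}/\widehat\sigma_j$ therefore satisfy (L) and (N$'$), with separation $\rho\{1+o_P(1)\}$ and $\varsigma=1+o_P(1)$. Apply Theorem \ref{power} conditionally, along almost surely convergent subsequences, and use $n-m\sim n$.
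\end{proof}

\subsection{On the Invertibility of the Hessian}\label{hessian}

For $C\in\mathbb R^{L\times q}$, let $\Psi(C)=\sum_{j\ne j'}\{K_{jj'}-(CC\T)_{jj'}\}^2$. Theorems 2 and 3 of the arXiv version of \cite{CP} assume that $\nabla^2\Psi(C_0)$ is invertible at some factor $C_0$ with $C_0C_0\T=K$.

\begin{proposition}
If $q\ge2$ and $K\ne0$, then $\nabla^2\Psi(C_0)$ is singular at every such factor.
\end{proposition}

\begin{proof}
Let $u\T$ be a non-zero row of $C_0$, and take $v\ne0$ orthogonal to $u$. The matrix $A=uv\T-vu\T$ is skew-symmetric, and $C_0A\ne0$. Since $e^{tA}$ is orthogonal, $\Psi(C_0e^{tA})=0$ for all $t$. As $\Psi\ge0$, its gradient vanishes along this curve. Differentiating at $t=0$ gives $\nabla^2\Psi(C_0)\operatorname{vec}(C_0A)=0$.
\end{proof}

The singularity comes from the parametrisation, and on a fixed grid it is of the kind treated in \cite{Sh}. It does not arise for $U_q$, which involves no factorisation of the covariance.

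\end{document}
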